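\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ds}{\mathbb{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\fint_{S^2} #1 \dd\theta}

\title{On the largest resistance of a rigid body in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary compact obstacle in a three-dimensional Stokes flow. We show that, among all obstacles of a given diameter, the ball has the largest drag, the largest torque, and the largest Einstein correction to the viscosity. It also has the largest mean drag for a given mean width. In each case it is the only maximizer, up to interior cavities. More generally, we bound the mobility from below in terms of the orthogonal projections of the obstacle; equality in the bound by widths characterizes ellipsoids. As an application, any finite cloud of equal heavy balls settles on average faster than a single ball. By contrast, an individual ball of the cloud may rise. The proofs rest on solenoidal extension operators assembled from shear flows.
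\end{abstract}

\section{Introduction}

Let a rigid body be towed slowly through a viscous fluid. One expects that no body meets more resistance than the ball of the same diameter. The electrostatic counterpart of this statement is classical: by a theorem of Szeg\H o, the ball has the largest capacity among convex bodies of a given mean width, see P\'olya and Szeg\H o \cite{PS}. To the best of our knowledge, the question has remained open for the Stokes system. The general upper bound available there is the inclusion principle of Hill and Power \cite{HP}, see also Keller et al.\ \cite{KRM} and Bresch \cite{Bre}. It compares a body of diameter $D$ with a circumscribed ball, and misses the expected value $3\pi D$ (at unit speed and viscosity) by Jung's factor $\sqrt{3/2}$. Estimates in the opposite direction are better understood. Weinberger \cite{Wei} and B\l awzdziewicz et al.\ \cite{BWGH} bound the drag from below by the capacity, in accordance with the approximation of Hubbard and Douglas \cite{HD}. Bodies of least drag are studied by Pironneau \cite{Pir} and by Montenegro-Johnson and Lauga \cite{ML}.

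An upper bound on the drag is also what is missing in a basic problem of sedimentation. Jayaweera, Mason, and Slack \cite{JMS} reported in 1964 that every cluster of equal spheres they examined fell faster than a single sphere. For two spheres this is classical, see \cite{HB}. The rigorous results for large clouds, due to Jabin and Otto \cite{JO}, H\"ofer \cite{Hof}, Mecherbet \cite{Mec}, and Hillairet and H\"ofer \cite{HH}, are asymptotic and require well separated particles. The variational estimate of Rotne and Prager \cite{RP} applies to any configuration, but it bounds the mean speed from above. In both problems one needs a solenoidal field with small dissipation that is constant on a complicated set. Truncation, which does the job for scalar functions, destroys solenoidality. Restoring it by the Bogovskii operator introduces constants that depend on the geometry and blow up as gaps close.

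We propose to build the field from pieces that are solenoidal from the outset. A shear flow $m(\theta\cdot x)$ with $m\perp\theta$ is divergence free for any profile $m$, and it is constant on the body as soon as $m$ is constant on the projection of the body. Such a flow has infinite dissipation. The dissipation of its average over all directions $\theta$, however, is a multiple of the squared $L^2$ norm of the profiles, so these may be cut off sharply. The resulting bound involves no loss precisely for ellipsoids. Decomposition in plane waves is a classical tool, see John \cite{John}, and the averaging of energies over projections is familiar for scalar capacities, see Mattila \cite{Mat}.

The text is arranged as follows. Section \ref{P} contains the definitions and the main results. In Sections \ref{T} and \ref{X} we construct two extension operators and derive the inequalities. The cases of equality are identified in Section \ref{E}. Section \ref{S} treats sedimenting clouds.

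\section{Problem formulation, variational solutions, main results}
\label{P}

Let $K\subset\R^3$ be a nonempty compact set. No regularity or connectedness is assumed. With the viscosity normalized to one, the velocity $u$ and the pressure $p$ of the surrounding fluid obey the

\begin{mdframed}
{\bf Stokes system}
\[
-\Delta u+\nabla p=0,\quad \Div u=0\quad\text{in }\R^3\setminus K,\qquad u\to0\ \text{ as }|x|\to\infty .
\]
\end{mdframed}

We work in the Hilbert space
\[
\V=\left\{u\in L^6(\R^3;\R^3)\ \Big|\ \nabla u\in L^2,\ \Div u=0\right\},\qquad
(u,v)=\int_{\R^3}\nabla u:\nabla v\dd x=2\int_{\R^3}\Ds u:\Ds v\dd x,
\]
where $\Ds$ is the symmetric gradient. The dissipation is $\En[u]=(u,u)$. A field of the form $V+\omega\times x$ is called \emph{rigid}.

\subsection{Variational solutions}

The resistance of $K$ is defined by the principle of least dissipation, cf.\ \cite{HP,KRM}. The words ``near $K$'' mean ``a.e.\ in an open neighbourhood of $K$''.

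\begin{mdframed}
\begin{Definition}[{\bf Resistance}]\label{D1}
For $V,\omega\in\R^3$ and a symmetric traceless matrix $E$, we set
\begin{align*}
R_K(V)&=\inf\left\{\En[u]\ \big|\ u\in\V,\ u=V\text{ near }K\right\},\\
T_K(\omega)&=\inf\left\{\En[u]\ \big|\ u\in\V,\ u-\omega\times x\text{ equals a constant vector near }K\right\},\\
S_K(E)&=\inf\left\{\En[u]\ \big|\ u\in\V,\ u-Ex\text{ equals a rigid field near }K\right\}.
\end{align*}
The competing fields are called \emph{admissible}. The \emph{mobility} under a force $F\in\R^3$ is
\[
M_K(F)=\sup_{V\in\R^3}\big(2F\cdot V-R_K(V)\big)\in[0,\infty].
\]
\end{Definition}
\end{mdframed}

For a smooth body, $R_K(V)$ is the power of the drag in a translation with velocity $V$. Similarly, $T_K(\omega)$ is the power of the torque on a rotating body that is free to translate, and $S_K(E)$ is the extra dissipation caused by a freely suspended body in a straining flow. The last quantity determines the Einstein correction to the viscosity of a dilute suspension. All three are quadratic forms, and $M_K$ is the form of the inverse matrix of $R_K$ whenever the latter is invertible.

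\begin{mdframed}
\begin{Definition}[{\bf Sedimenting cloud}]\label{D2}
Let $B_1,\dots,B_N$ be disjoint open balls of radius $a$ centred at $x_1,\dots,x_N$, and let the unit vector $e$ be the weight of each of them. Let $X$ be the space of $v\in\V$ that are rigid on each $B_i$. The \emph{velocity of the cloud} is the unique $u\in X$ such that
\begin{equation}\label{P1}
(u,v)=\sum_{i=1}^N e\cdot v(x_i)\quad\text{for any }v\in X.
\end{equation}
The \emph{settling speeds} are $U_i=e\cdot u(x_i)$, and their mean is $\overline U=\frac1N\sum_{i=1}^NU_i$.
\end{Definition}
\end{mdframed}

This is the usual weak formulation for inertialess, torque free particles with the no-slip condition, cf.\ \cite{HH}. A single ball settles with the Stokes speed $1/(6\pi a)$.

\subsection{Main results}

Let $D$ be the diameter of $K$ and $h(\xi)=\max_{x\in K}x\cdot\xi$ its support function. We put
\[
w(\xi)=h(\xi)+h(-\xi),\qquad c(\xi)=\tfrac12\big(h(\xi)-h(-\xi)\big).
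\]
For $\theta\in S^2$, the set $\theta\cdot K=\{\theta\cdot x\mid x\in K\}$ lies in the interval of length $w(\theta)$ centred at $c(\theta)$. We denote its Lebesgue measure by $\ell(\theta)$, so that
\[
\ell(\theta)\le w(\theta)\le D .
\]
Finally, $P_\theta=\mathbb I-\theta\otimes\theta$ is the projection on the plane $\theta^\perp$, the symbol $\fint$ stands for the mean value, and
\[
\Capa(K)=\inf\left\{\int_{\R^3}|\nabla\varphi|^2\dd x\ \Big|\ \varphi\in C_c^\infty(\R^3),\ \varphi=1\text{ near }K\right\}.
\]

\begin{mdframed}
\begin{Theorem}[{\bf Maximality of the ball}]\label{T1}
Let $K\subset\R^3$ be a compact set of diameter $D>0$. Then
\begin{equation}\label{P2}
R_K(V)\le3\pi D|V|^2,\qquad T_K(\omega)\le\pi D^3|\omega|^2,\qquad S_K(E)\le\frac{5\pi}{6}D^3|E|^2,
\end{equation}
where $|E|^2=E:E$, and
\begin{equation}\label{P3}
\frac13\sum_{j=1}^3R_K(e_j)\le3\pi\av{w(\theta)}.
\end{equation}
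In any one of these inequalities, and for any fixed nonzero $V$, $\omega$, or $E$, equality holds if and only if $\partial B\subset K\subset B$ for a closed ball $B$.
\end{Theorem}

\begin{Theorem}[{\bf Projections}]\label{T2}
For any nonempty compact $K\subset\R^3$ and any $F\ne0$,
\begin{align}
M_K(F)&\ge\frac1{2\pi}\av{\frac{|\theta\times F|^2}{\ell(\theta)}}\ge\frac1{2\pi}\av{\frac{|\theta\times F|^2}{w(\theta)}},\label{P4}\\
M_K(F)&\ge\frac4\pi\av{\frac{(\theta\cdot F)^2}{\Capa(P_\theta K)}}.\label{P5}
\end{align}
If $K$ is not contained in a plane, the outer members of \eqref{P4} are equal if and only if $\partial B\subset K\subset B$ for a closed solid ellipsoid $B$.
\end{Theorem}

\begin{Theorem}[{\bf Sedimentation}]\label{T3}
{\rm (i)} Consider any cloud of $N\ge2$ balls of radius $a$. Let $D$ be the diameter of their union and $d_i=\min_{j<i}|x_i-x_j|$. Then
\begin{equation}\label{P6}
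\overline U\ge\max\left\{\frac1{6\pi a}+\frac1{8\pi N}\sum_{i=2}^N\frac1{d_i},\ \frac N{3\pi D}\right\}.
\end{equation}
{\rm (ii)} For any $L>0$ there is a cloud of equal balls with disjoint closures such that $U_i<-L\overline U<0$ for some $i$.
\end{Theorem}
\end{mdframed}

\begin{Remark}
In a fluid of viscosity $\mu$, resistances are multiplied by $\mu$, while mobilities and speeds are divided by $\mu$. The right-hand sides of \eqref{P2} are the values of Stokes, Kirchhoff, and Einstein for the ball of radius $D/2$.
\end{Remark}

\begin{Remark}
Estimate \eqref{P4} is crude for slender bodies, whereas \eqref{P5} has the correct order for every $K$. Indeed, capacity does not increase under contractions \cite[Chapter II]{Lan}, so \eqref{P5} gives the upper bound in
\[
\Capa(K)|V|^2\le R_K(V)\le\frac{3\pi}4\Capa(K)|V|^2.
\]
The lower bound is obtained by dropping the constraint $\Div u=0$. We do not know the best constant in the upper bound. A flat disc moving broadside shows that it is at least $2$.
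\end{Remark}

The remaining sections contain the proofs. We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, and we write $A\lesssim B$ if $A\le CB$ with $C$ independent of the parameter that tends to a limit.

\section{Extension operators}
\label{T}

\subsection{Construction of extension operator I}

By a \emph{profile} we mean a bounded Borel function $m:S^2\times\R\to\R^3$ with bounded support such that
\[
\theta\cdot m(\theta,t)=0,\qquad m(-\theta,-t)=m(\theta,t).
\]
We associate with it the bounded field
\begin{equation}\label{t1}
\mathcal P[m](x)=\av{m(\theta,\theta\cdot x)}.
\end{equation}
Each of the fields $x\mapsto m(\theta,\theta\cdot x)$ is solenoidal in the sense of distributions, hence so is $\mathcal P[m]$.

\subsection{Dissipation}

Let $\hat m(\theta,s)$ be the Fourier transform of $m$ in $t$, and let $\psi$ be a Schwartz field. The integral of $\psi$ over the plane $\{\theta\cdot x=t\}$, regarded as a function of $t$, has Fourier transform $s\mapsto\hat\psi(s\theta)$. Using Parseval's identity in $t$, the symmetry of $m$, and polar coordinates, we get
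\[
\int_{\R^3}\mathcal P[m]\cdot\overline\psi\dd x
=\frac1\pi\av{\int_0^\infty\hat m(\theta,s)\cdot\overline{\hat\psi(s\theta)}\dd s}
=\frac1{4\pi^2}\int_{\R^3}\hat m\Big(\frac\xi{|\xi|},|\xi|\Big)\cdot\overline{\hat\psi(\xi)}\,\frac{\dd\xi}{|\xi|^2}.
\]
In other words, $u=\mathcal P[m]$ satisfies
\begin{equation}\label{t2}
\hat u(\xi)=\frac{2\pi}{|\xi|^2}\,\hat m\Big(\frac\xi{|\xi|},|\xi|\Big).
\end{equation}
Consequently,
\[
\frac1{(2\pi)^3}\int_{\R^3}|\xi|^2|\hat u|^2\dd\xi
=2\av{\int_0^\infty|\hat m(\theta,s)|^2\dd s}
=2\pi\av{\int_\R|m(\theta,t)|^2\dd t}.
\]
In particular, $|\int u\cdot\psi\dd x|\le C\|\psi\|_{\dot H^{-1}}\le C'\|\psi\|_{L^{6/5}}$, whence $u\in L^6$. We have proved the following.

\begin{Proposition}[{\bf Isometry}]\label{Pr1}
For any profile $m$, the field $\mathcal P[m]$ belongs to $\V$, and
\[
\En\big[\mathcal P[m]\big]=2\pi\av{\int_\R|m(\theta,t)|^2\dd t}.
\]
\end{Proposition}

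\subsection{Translations}

For $\delta>0$, let $I_\delta(\theta)$ be the open $\delta$-neighbourhood of $\theta\cdot K$. Its measure $\ell_\delta(\theta)\ge2\delta$ decreases to $\ell(\theta)$ as $\delta\to0$. Take
\[
m(\theta,t)=b(\theta)\mathbf 1_{I_\delta(\theta)}(t),\qquad b(\theta)=\frac{P_\theta F}{2\pi\ell_\delta(\theta)}.
\]
If ${\rm dist}(x,K)<\delta$, then $\theta\cdot x\in I_\delta(\theta)$ for every $\theta$. Thus $u=\mathcal P[m]$ equals the constant $V=\av{b}$ near $K$. By Proposition \ref{Pr1},
\[
\En[u]=\frac1{2\pi}\av{\frac{|\theta\times F|^2}{\ell_\delta(\theta)}}=F\cdot V .
\]
As $M_K(F)\ge2F\cdot V-\En[u]$, inequality \eqref{P4} follows by monotone convergence.

Next, let $\beta$ be a positive, even, continuous function on $S^2$, and consider
\begin{equation}\label{t3}
m(\theta,t)=\beta(\theta)P_\theta F\ \mathbf 1_{\{|t-c(\theta)|\le w(\theta)/2\}},\qquad V=\av{\beta P_\theta F}.
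\end{equation}
Enlarging the intervals by $\delta$ produces fields admissible for $R_K(V)$. By Proposition \ref{Pr1}, they converge to $\mathcal P[m]$ in $\V$ as $\delta\to0$. Hence $\mathcal P[m]$ lies in the closure of the admissible class. Since $\av{P_\theta}=\frac23\mathbb I$, the choice $\beta=\frac32$ gives $V=F$ and
\begin{equation}\label{t4}
R_K(V)\le\En\big[\mathcal P[m]\big]=\frac{9\pi}2\av{w(\theta)|P_\theta V|^2}.
\end{equation}
The first inequality in \eqref{P2} follows from $w\le D$, and \eqref{P3} follows from $\sum_j|P_\theta e_j|^2=2$.

\subsection{Rotations and strains}

We treat the two cases together. Let either $Ax=\omega\times x$ and $\kappa=3$, or $A=E$ and $\kappa=5$. Put
\begin{equation}\label{t5}
m(\theta,t)=\kappa\,P_\theta A\theta\ \big(t-c(\theta)\big)\ \mathbf 1_{\{|t-c(\theta)|\le w(\theta)/2\}} .
\end{equation}
This is a profile because $c$ is odd. The moment identities
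\[
\av{\theta_i\theta_j}=\frac{\delta_{ij}}3,\qquad
\av{\theta_i\theta_j\theta_k\theta_l}=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{15}
\]
yield, in both cases,
\[
\kappa\av{P_\theta A\theta\,(\theta\cdot x)}=Ax,\qquad\kappa\av{|P_\theta A\theta|^2}=|A|^2 .
\]
Therefore, once the intervals are enlarged by $\delta$, the field \eqref{t1} differs from $Ax$ by a constant vector near $K$. As before, $\mathcal P[m]$ lies in the closure of the admissible class, and
\begin{equation}\label{t6}
\En\big[\mathcal P[m]\big]=\frac{\pi\kappa^2}6\av{w(\theta)^3|P_\theta A\theta|^2}\le\frac{\pi\kappa}6D^3|A|^2 .
\end{equation}
Since $|A|^2=2|\omega|^2$ for a rotation, we obtain the other two inequalities in \eqref{P2}.

\section{Extension operator revisited}
\label{X}

The operator $\mathcal P$ sees only the projections of $K$ on lines, so it cannot tell a connected set from its convex hull. To prove \eqref{P5}, we replace flows that are constant on planes by flows that are constant on lines.

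\subsection{Construction of extension operator II}

For each finite union of closed dyadic cubes, choose a minimizing sequence for its capacity, and arrange all these functions in a single sequence $(\varphi_j)$. The capacity of any compact set is then the infimum of $\int|\nabla\varphi_j|^2\dd x$ over those $\varphi_j$ that equal $1$ near it. For large $k$, the quantity
\[
C_k(\theta)=\min\left\{\int_{\R^3}|\nabla\varphi_j|^2\dd x\ \Big|\ j\le k,\ \varphi_j=1\text{ in the $\tfrac1k$-neighbourhood of }P_\theta K\right\}
\]
is defined for all $\theta\in S^2$. It is a positive Borel function with finitely many values, and it decreases to $\Capa(P_\theta K)$ as $k\to\infty$. Let $j(\theta)$ be the least index realizing the minimum. Given a bounded Borel function $\alpha$ on $S^2$, we set
\begin{equation}\label{x1}
u(x)=\av{\theta\,\alpha(\theta)\,\varphi_{j(\theta)}(P_\theta x)}.
\end{equation}
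The integrand points along $\theta$ and does not vary in this direction, so $\Div u=0$. Moreover, $u=\av{\theta\alpha}$ in the $\frac1k$-neighbourhood of $K$.

\subsection{Estimates in the negative norm}

Let $f_\theta$ be the restriction of $\varphi_{j(\theta)}$ to the plane $\theta^\perp$. The elementary inequality $2\lambda|g(0)|^2\le\int_\R(|g'|^2+\lambda^2|g|^2)\dd t$, applied with $\lambda=|\xi|$ after a Fourier transform in the plane, gives
\begin{equation}\label{x2}
\frac1{(2\pi)^2}\int_{\theta^\perp}|\xi|\,|\hat f_\theta(\xi)|^2\dd\xi\le\frac12C_k(\theta).
\end{equation}
Let $\psi\in C_c^\infty(\R^3;\R^3)$. Integrating first along the lines parallel to $\theta$, we find
\begin{equation}\label{x3}
\int_{\R^3}u\cdot\psi\dd x=\av{\frac{\alpha(\theta)}{(2\pi)^2}\int_{\theta^\perp}\overline{\hat f_\theta(\xi)}\ \theta\cdot\hat\psi(\xi)\dd\xi}.
\end{equation}
Rotational invariance and polar coordinates show that, for any Borel function $G\ge0$,
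\[
\av{\int_{\theta^\perp}G(\theta,\xi)\dd\xi}=\int_{\R^3}\frac1{2|\xi|}\fint_{S^2\cap\xi^\perp}G(\theta,\xi)\dd\theta\dd\xi .
\]
The mean of $|\theta\cdot z|^2$ over a great circle does not exceed $|z|^2/2$. Therefore
\begin{equation}\label{x4}
\av{\frac1{(2\pi)^2}\int_{\theta^\perp}\frac{|\theta\cdot\hat\psi|^2}{|\xi|}\dd\xi}
\le\frac\pi2\,\frac1{(2\pi)^3}\int_{\R^3}\frac{|\hat\psi|^2}{|\xi|^2}\dd\xi=\frac\pi2\|\psi\|_{\dot H^{-1}}^2 .
\end{equation}
Combining \eqref{x2}--\eqref{x4} with the Cauchy--Schwarz inequality, we arrive at
\[
\left|\int_{\R^3}u\cdot\psi\dd x\right|^2\le\frac\pi4\left(\av{\alpha^2C_k}\right)\|\psi\|^2_{\dot H^{-1}} .
\]
By duality, this amounts to the following statement.

\begin{Proposition}[{\bf Continuity}]\label{Pr2}
The field \eqref{x1} belongs to $\V$, and $\En[u]\le\frac\pi4\av{\alpha^2C_k}$.
\end{Proposition}

Now take $\alpha(\theta)=\frac4\pi\,\theta\cdot F/C_k(\theta)$ and $V=\av{\theta\alpha}$. Then
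\[
\En[u]\le\frac4\pi\av{\frac{(\theta\cdot F)^2}{C_k(\theta)}}=F\cdot V,
\]
whence $M_K(F)\ge F\cdot V$. Letting $k\to\infty$ proves \eqref{P5}.

\section{Cases of equality}
\label{E}

Suppose that equality holds in one of the inequalities of Theorem \ref{T1}, or between the outer members of \eqref{P4} with $K$ not contained in a plane. In the latter case $w>0$ on $S^2$, and we use \eqref{t3} with $\beta=1/(2\pi w)$. For this choice, both $F\cdot V$ and $\En[\mathcal P[m]]$ equal the last member of \eqref{P4}, so equality forces $R_K(V)=\En[\mathcal P[m]]$.

Thus, in every case, the field $u=\mathcal P[m]$ given by \eqref{t3} or \eqref{t5} minimizes $\En$ on the closure of the admissible class. Accordingly, $(u,\curl\psi)=0$ for all $\psi\in C_c^\infty(\R^3\setminus K;\R^3)$, which means that
\begin{equation}\label{e1}
Z=-\Delta\curl u\quad\text{is supported in }K .
\end{equation}
In particular, $\hat Z$ is an entire function.

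\subsection{Translations}

By \eqref{t2} and \eqref{t3},
\begin{equation}\label{e2}
\hat Z(\xi)=2\pi i\,g(\xi)\,(\xi\times F)\,e^{-ic(\xi)}\,\frac{\sin(w(\xi)/2)}{w(\xi)/2},\qquad g(\xi)=(\beta w)\Big(\frac\xi{|\xi|}\Big).
\end{equation}
The functions $c$ and $w$ are continuous and positively homogeneous of degree one. Expanding \eqref{e2} along rays and comparing with the Taylor series of $\hat Z$, we see that
\[
g\,(\xi\times F),\qquad gc\,(\xi\times F),\qquad g\Big(\frac{c^2}2+\frac{w^2}{24}\Big)(\xi\times F)
\]
are homogeneous polynomials of degrees one, two, and three.

If $f$ is continuous on $\R^3\setminus\{0\}$ and $f\,(\xi\times F)$ is a polynomial, then so is $f$. Indeed, take $F$ parallel to $e_3$. The polynomials $p_1=f\xi_1$ and $p_2=f\xi_2$ satisfy $\xi_2p_1=\xi_1p_2$, so $\xi_1$ divides $p_1$.

We infer successively that $g$ is a constant, positive because $D>0$, that $c$ is linear, and that $w^2$ is a positive definite quadratic form. Hence $h=c+w/2$ is the support function of an ellipsoid $B$, which is the convex hull of $K$. In the situation of Theorem \ref{T1} we have $\beta=\frac32$, so $w$ is constant on $S^2$ and $B$ is a ball.

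The product of the last two factors in \eqref{e2} is the Fourier transform of the probability measure $\sigma$ on $\partial B$ obtained as the affine image of the uniform measure on $S^2$. Consequently,
\begin{equation}\label{e3}
Z={\rm const}\cdot q(\nabla)\sigma,\qquad q(\xi)=\xi\times F,
\end{equation}
with a nonzero constant.

\subsection{Rotations and strains}

As $A$ is not a multiple of the identity, the polynomial $q(\xi)=\xi\times A\xi$ does not vanish identically. Thus $P_\theta A\theta\ne0$ for a.e.\ $\theta$, and equality in \eqref{t6} forces $w\equiv D$ on $S^2$. Let $\chi$ be the characteristic function of the ball of diameter $D$ centred at the origin. A direct computation gives
\[
\int_{-D/2}^{D/2}te^{-i|\xi|t}\dd t=-\frac{i|\xi|}{2\pi}\hat\chi(\xi).
\]
By \eqref{t2} and \eqref{t5}, therefore,
\begin{equation}\label{e4}
\hat u(\xi)=-i\kappa\,\frac{P_{\xi/|\xi|}A\xi}{|\xi|^2}\,e^{-ic(\xi)}\hat\chi(\xi),\qquad
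\hat Z(\xi)=\kappa\,q(\xi)\,e^{-ic(\xi)}\hat\chi(\xi).
\end{equation}
Since $\hat\chi(0)\neq0$, the function $qe^{-ic}$ is analytic near the origin. Expanding along rays, we find that $qc^k$ is a polynomial for every $k\ge1$. Thus $c$ is a rational function, and all powers of its reduced denominator divide a nonzero component of $q$. The denominator must be constant, so $c$ is linear. It follows that the convex hull of $K$ is a ball $B$, and
\begin{equation}\label{e5}
Z=-\kappa\,q(\nabla)\mathbf 1_B .
\end{equation}

\subsection{Conclusion}

Let $\nu$ be the outer normal and $d$ the signed distance to $\partial B$. We test \eqref{e3} or \eqref{e5} with $\zeta d$, where $\zeta$ is smooth and supported close to $\partial B$. The result is a nonzero multiple of the integral of $\zeta q(\nu)$ over $\partial B$, taken with respect to $\sigma$ or to the surface measure. As $q(\nu)\ne0$ on a dense subset of $\partial B$, the support of $Z$ contains $\partial B$. In view of \eqref{e1}, we conclude that $\partial B\subset K\subset B$.

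Conversely, suppose $\partial B\subset K\subset B$ for an ellipsoid $B$. For \eqref{t3} with $\beta=1/(2\pi w)$, formula \eqref{t2} reads $\hat u=|\xi|^{-2}\hat\sigma\,P_{\xi/|\xi|}F$. Hence
\[
(u,v)=\int_{\partial B}F\cdot v\dd\sigma\quad\text{for all }v\in\V .
\]
If $v=V'$ near $K$, then $2F\cdot V'-\En[v]=2(u,v)-\En[v]\le\En[u]$, which gives equality in \eqref{P4}. For a ball, this says $M_K(F)=|F|^2/(3\pi D)$ for all $F$, that is, $R_K(V)=3\pi D|V|^2$.

If $B$ is a ball and $m$ is given by \eqref{t5}, then \eqref{e4} shows that $(u,v)$ is a multiple of $\int_{\partial B}v\cdot A\nu\dd S$. This integral vanishes whenever $v$ is the difference of two admissible fields. Hence $u$ is the minimizer, and equality holds in \eqref{P2}. Theorems \ref{T1} and \ref{T2} are proved.

\section{Sedimentation}
\label{S}

\subsection{The mean speed}

Let $K$ be the closure of the union of the balls. Fields of $\V$ that are constant near $K$ belong to $X$. By \eqref{P1},
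\[
N\overline U=\En[u]=\sup_{v\in X}\left(2\sum_{i=1}^Ne\cdot v(x_i)-\En[v]\right)\ge M_K(Ne)=N^2M_K(e).
\]
Together with \eqref{P4} and $\ell\le D$, this yields $\overline U\ge N/(3\pi D)$.

The set $\theta\cdot K$ is a union of $N$ intervals of length $2a$. For $i\ge2$, choose $j<i$ such that $x_i-x_j=d_in_i$ with $|n_i|=1$. The $i$-th interval overlaps the $j$-th one in a segment of length $o_i(\theta)=(2a-d_i|\theta\cdot n_i|)_+$. Adding the intervals one at a time, we get $\ell\le2Na-\sum_{i\ge2}o_i$, whence
\begin{equation}\label{s1}
\frac1{\ell(\theta)}\ge\frac1{2Na}+\frac1{4N^2a^2}\sum_{i=2}^No_i(\theta).
\end{equation}
The variable $s=\theta\cdot n_i$ is uniformly distributed in $[-1,1]$, and $d_i\ge2a$. Thus
\[
\av{o_i}=\frac{2a^2}{d_i},\qquad\av{s^2o_i}=\frac{2a^2}{3d_i^2}\cdot\frac{2a^2}{d_i}\le\frac16\cdot\frac{2a^2}{d_i}.
\]
The mean of $|\theta\times e|^2$ over the circle $\{\theta\cdot n_i=s\}$ equals
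\[
(e\cdot n_i)^2(1-s^2)+\big(1-(e\cdot n_i)^2\big)\frac{1+s^2}2 .
\]
It follows that $\av{|\theta\times e|^2o_i}\ge a^2/d_i$. Inserting \eqref{s1} in \eqref{P4}, we obtain
\[
M_K(e)\ge\frac1{6\pi Na}+\frac1{8\pi N^2}\sum_{i=2}^N\frac1{d_i},
\]
which completes the proof of \eqref{P6}.

\subsection{Balls in contact}

To prove part (ii) of Theorem \ref{T3}, we assemble a lever from touching balls and separate them at the end. We first determine the motions permitted by a contact. Restrictions of this kind go back to Starovoitov \cite{Sta}.

Let a solenoidal field $v\in W^{1,2}_{\rm loc}$ be rigid on each of the two balls of radius $a$ centred at $\pm ae_3$. Subtracting a rigid field, we may suppose that $v=0$ on the lower ball and $v=r=V+\omega\times x$ on the upper one. Write $x=(x',x_3)$ and consider the cylinder
\[
\Gamma_s=\left\{|x'|<s,\ |x_3|<s^2/a\right\},\qquad\eta(s)=\|\nabla v\|_{L^2(\Gamma_s)}\to0\ \text{ as }s\to0 .
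\]
For small $s$, its bottom lies in the lower ball and its top in the upper one. Integration in $x_3$ gives
\[
\int_{|x'|<s}|r(x',s^2/a)|^2\dd x'\lesssim s^2\eta(s)^2,\qquad\|v\|_{L^2(\Gamma_s)}\lesssim s^2\eta(s).
\]
The first estimate implies $V=0$. Next, we multiply $\Div v=0$ by $\zeta(x'/s)$, where $\zeta$ is a test function on the unit disc, and integrate over $\Gamma_s$:
\[
s^3\left|\int\zeta(y)(\omega_1y_2-\omega_2y_1)\dd y\right|\lesssim\frac1s\,|\Gamma_s|^{1/2}\|v\|_{L^2(\Gamma_s)}\lesssim s^3\eta(s).
\]
Hence $\omega_1=\omega_2=0$.

Now let eight such balls be centred at the vertices of a cube of side $2a$ with edges parallel to the axes. Along an edge parallel to $e_k$, only the $k$-th component of the angular velocity can change. This component therefore depends only on the $k$-th coordinate of the vertex; let $\gamma_k$ be its increment. The four relative motions around a face parallel to $e_1$ and $e_2$ add up to zero. With the origin at the lowest vertex of that face, this reads
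\[
0=\gamma_1e_1\times x+\gamma_2e_2\times(x-2ae_1)-\gamma_1e_1\times(x-2ae_2)-\gamma_2e_2\times x=2a(\gamma_1+\gamma_2)e_3 .
\]
Likewise $\gamma_2+\gamma_3=\gamma_3+\gamma_1=0$, so all $\gamma_k$ vanish. We record the outcome.

\begin{Proposition}[{\bf Contact}]\label{Pr3}
Let $v\in\V$ be rigid on each ball of a family of equal balls. The relative motion of two touching balls is a rotation about their line of centres. Eight touching balls centred at the vertices of a cube move as a single rigid body.
\end{Proposition}

\subsection{Construction of a lever}

Take $e=e_3$ and an integer $\Lambda>3$. We introduce a cube with an eccentric cavity, together with an arm:
\[
Q=[-3,3]^3,\qquad G=Q\setminus\big((0,2)\times(-1,1)^2\big),\qquad J=\{te_1\mid3\le t\le\Lambda\}.
\]
Consider the cloud of balls of radius $\frac1{2n}$ centred at the $N_n$ points of $(G\cup J)\cap\frac1n\mathbb Z^3$, and let $X_n$ be the corresponding space from Definition \ref{D2}. The arm carries $O(n)$ balls, while $N_n$ is of order $n^3$. Hence the barycentre $z_n$ of the centres tends to the barycentre $z=-e_1/26$ of $G$.

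By Proposition \ref{Pr3}, any $v\in X_n$ coincides with one rigid field $r_v$ on all the balls centred in $G$. The balls of the arm may in addition spin about the $x_1$-axis, but this does not move their centres. Thus $v(x_i)=r_v(x_i)$ for all $i$. Let $u_n$ be the velocity of the cloud divided by $N_n$. Relation \eqref{P1} becomes
\begin{equation}\label{s2}
(u_n,v)=e_3\cdot r_v(z_n)\quad\text{for any }v\in X_n .
\end{equation}

The characteristic functions of the clouds tend to $\pi/6$ weakly-$*$ in $L^\infty(G)$. As rigid fields form a finite-dimensional space, we have $\|r_v\|_{L^\infty(Q)}\lesssim\|v\|_{L^6}\lesssim\En[v]^{1/2}$ for large $n$. By \eqref{s2}, the sequence $(u_n)$ is bounded in $\V$. Along a subsequence,
\[
u_n\to u\ \text{ weakly in }\V\text{ and strongly in }L^2_{\rm loc},\qquad r_{u_n}\to r .
\]
Since $u_n-r_{u_n}$ vanishes on the balls centred in $G$, we get $u=r$ on $G$. Passing to the limit in \eqref{s2}, we obtain
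\begin{equation}\label{s3}
2\int_{\R^3\setminus Q}\Ds u:\Ds v\dd x=e_3\cdot r_v(z)
\end{equation}
for any $v\in\V$ that equals a rigid field $r_v$ near $Q\cup J$.

\subsection{The arm meets no resistance}

We claim that \eqref{s3} holds for every $v\in\V$ that is rigid on $Q$. By dilation and mollification, we may assume that $v$ is smooth and equals $r_v$ on $\lambda Q$ for some $\lambda>1$. Then $v-r_v=\curl\Phi$, where
\[
\Phi(x)=\int_0^1t\,(v-r_v)(tx)\times x\dd t .
\]
This potential vanishes on $\lambda Q$, and $\Phi_1=0$ on the $x_1$-axis. After subtracting the gradient of $x_2\Phi_2(x_1,0,0)+x_3\Phi_3(x_1,0,0)$, we may suppose that $\Phi$ vanishes near $Q$ and on the whole axis. Thus $|\Phi|\lesssim\varrho$ on bounded sets, where $\varrho=(x_2^2+x_3^2)^{1/2}$.

Let $H\in C^\infty(\R)$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$, and let $\zeta\in C_c^\infty(\R)$ equal $1$ near $[3,\Lambda]$. For small $\delta>0$, put
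\[
v_\delta=v-\curl\left(\zeta(x_1)\,H\Big(\frac{\log\varrho}{\log\delta}\Big)\,\Phi\right).
\]
Then $v_\delta\in\V$ and $v_\delta=r_v$ near $Q\cup J$. The difference $v_\delta-v$ is supported in a fixed bounded set, and
\[
|\nabla(v_\delta-v)|\lesssim\mathbf 1_{\{\varrho\le\sqrt\delta\}}+\frac{\mathbf 1_{\{\delta\le\varrho\le\sqrt\delta\}}}{\varrho\,|\log\delta|},
\qquad\text{whence}\qquad
\En[v_\delta-v]\lesssim\delta+\frac1{|\log\delta|}\to0 .
\]
This proves the claim.

Consequently, $u$, redefined as $r$ in the cavity, is the unique flow produced by the solid cube $Q$ under the force $e_3$ applied at the point $z$. In particular, $r$ does not depend on $\Lambda$. The six rigid fields $e_k$ and $e_k\times x$ have pairwise different parities under the three coordinate reflections, so the $6\times6$ resistance matrix of $Q$ is diagonal, with positive entries. As the applied torque is $z\times e_3=e_2/26$, we get
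\[
r(x)=\alpha_0e_3+\beta_0\,e_2\times x\quad\text{with }\alpha_0,\beta_0>0\text{ independent of }\Lambda .
\]
For the ball at the tip of the arm, $x_i=\Lambda e_1$, it follows that
\[
\frac{U_i}{\overline U}=\frac{e_3\cdot r_{u_n}(\Lambda e_1)}{e_3\cdot r_{u_n}(z_n)}\ \to\ \frac{\alpha_0-\beta_0\Lambda}{\alpha_0+\beta_0/26}\quad\text{as }n\to\infty .
\]
Given $L$, we fix first $\Lambda$ and then $n$ so large that $U_i<-L\overline U$.

\subsection{Separation of the balls}

Finally, we keep the centres and replace the radius by $a\in(\frac1{4n},\frac1{2n})$, so that the closed balls become disjoint. As $a\nearrow\frac1{2n}$, the corresponding closed subspaces $X^a\subset\V$ decrease, and their intersection is $X_n$. On each of them, $v(x_i)$ is the mean of $v$ over the ball of radius $\frac1{4n}$ centred at $x_i$. The right-hand side of \eqref{P1} is therefore the restriction of one continuous functional on $\V$, and the velocities of the clouds are the orthogonal projections on $X^a$ of one element of $\V$. They converge in $\V$ to its projection on $X_n$. Hence all the settling speeds converge, and the strict inequality $U_i<-L\overline U$ persists for $a$ close to $\frac1{2n}$. This completes the proof of Theorem \ref{T3}.

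\end{document}
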